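\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\pr}{{\rm Pr}}
\newcommand{\RFB}{R_{\scriptscriptstyle FB}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}

\begin{document}
\title{A Short Converse for the Gaussian Channel with Rate-Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the error exponent of the AWGN channel with expected power $P$, data rate $R$ and noiseless feedback of rate $\RFB$. Mirghaderi, Goldsmith and Weissman proved that, below capacity, this exponent is infinite when $\RFB\geq R$ and finite when $\RFB<R$. The difficult part is the converse, which bounds the exponent in the second case by $4P+\tau_0/2+\RFB$, where $\tau_0\geq 1$ depends on $\RFB$. We prove it with one change of measure and one application of Jensen's inequality. The argument yields the smaller bound $P+\sqrt{P(1+P)}$, which does not depend on the feedback rate, and it gives an explicit inequality at every blocklength. A short proof of the achievability part is included, so that the discontinuity at $\RFB=R$ is established in full.
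\end{abstract}

\section{Introduction}
On an AWGN channel with an expected power constraint, feedback can change the order at which the error probability decays. Without feedback the decay is at best exponential in the blocklength \cite{shannon}. With ideal feedback it can be doubly exponential \cite{kailath}, and even exponential of an order that grows linearly with the blocklength \cite{gn}. The gain is possible because a transmitter that sees a rare error coming can afford a very large energy to prevent it.

Mirghaderi, Goldsmith and Weissman \cite{mgw} determined how much noiseless feedback this effect requires. For a data rate $R$ below capacity, they showed that a feedback rate $\RFB\geq R$ permits doubly exponential decay. Their main converse \cite[Theorem 3]{mgw} states that if $\RFB<R$, then the error exponent at power $P$ is at most
\begin{equation}\label{eq:old}
E_{up}(\RFB)=4P+\tau_0/2+\RFB,
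\end{equation}
where $\tau_0\geq1$ solves $\frac12(\tau_0-1-\log\tau_0)=\RFB$. Their proof expurgates the code, assigns to each message a bin of likely feedback sequences, and prunes the bins with an iterative algorithm. It then bounds the energy of each pruned entry from below, using a truncation to a sphere and a chi-square Chernoff bound, and reaches a contradiction with the power constraint. We know of no other proof in the literature.

In this work we give a direct proof that needs none of these steps. For each feedback sequence we single out a message whose channel input has the least energy. When $\RFB<R$, the transmitted message is almost never one of these. However, the message singled out by the actual feedback sequence has a likelihood that is typically within a factor $e^{O(n)}$ of that of the transmitted message, where $n$ is the blocklength. Rejecting it therefore costs the decoder an error probability of $e^{-O(n)}$. Carrying out this computation replaces \eqref{eq:old} by the smaller quantity $P+\sqrt{P(1+P)}$.

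The closest earlier work is \cite{mgw} itself, to which we owe the idea of comparing two messages under a common feedback sequence according to their energies. What is new here is to reverse the direction of that comparison, which allows it to be averaged over the entire code at once. Bounding a Gaussian likelihood from below through the norms of the input and the output is a step in the converse of Kim, Lapidoth and Weissman for noisy feedback \cite[Lemma 3]{klw}, and a change of measure followed by Jensen's inequality is a standard device in hypothesis testing. Related models include quantized feedback \cite{martins} and intermittent feedback \cite{palzer}. Wu, Minero and Wigger \cite{wmw} extend the achievability result of \cite{mgw} to broadcast channels and cite \cite{mgw} for the converse.

Section II fixes the model. Section III treats achievability for $\RFB\geq R$. Section IV presents the converse for $\RFB<R$, which is our main subject and does not rely on Section III. Section V closes with a discussion, and the proofs are in the Appendix.
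\\

\noindent\textbf{Notation.} We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean norm and inner product, $E[\cdot]$ for expectation, and $\mathbf{1}_{\mathcal A}$ for the indicator of an event $\mathcal A$. Logarithms are natural and rates are in nats. The symbols $\exp^j$ and $\log^j$ stand for $j$-fold iterates. All maps are Borel measurable.

\section{System Model}
We work in the model of \cite{mgw}. A message $m$, uniform on a finite set $\cM$, is sent in $n$ uses of the channel
$$Y_i=X_i+N_i,$$
where the $N_i$ are i.i.d. $\mathcal N(0,1)$ and independent of $m$. After time $i$ the receiver returns a symbol $U_i$ from a finite alphabet $\cU_i$, without noise or delay. A scheme consists of these alphabets and of maps $f_i$, $g_i$, $\phi$, which produce the inputs, the feedback and the decision:
$$X_i=f_i(m,U_1,\dots,U_{i-1}),\qquad U_i=g_i(Y_1,\dots,Y_i),\qquad \hat m=\phi(Y_1,\dots,Y_n).$$
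We write $X,Y,N,U$ for the length-$n$ sequences and put $\cU=\cU_1\times\dots\times\cU_n$. The scheme has data rate $R$, feedback rate $\RFB\geq0$ and power $P>0$ if
$$|\cM|\geq e^{nR},\qquad |\cU|\leq e^{n\RFB},\qquad E[\|X\|^2]\leq nP.$$
The last expectation is over both the message and the noise.

The error probability of a scheme is $P_e=\pr\{\hat m\neq m\}$, and $P_e(n,R,\RFB,P)$ is its infimum under the three constraints. For $L\geq1$, the $L^{th}$ order error exponent is
$$E_L(R,\RFB,P)=\limsup_{n\to\infty}\frac1n\log^{L-1}\big(-\log P_e(n,R,\RFB,P)\big),$$
so that $E_1$ is the usual error exponent. The capacity is $C=\frac12\log(1+P)$.

\section{$\RFB\geq R$: Faster than Exponential Decay}
We begin with the achievability side of the threshold, which is Theorems 1 and 2 of \cite{mgw}.

\begin{thm}\label{thm:ach}
Let $L\geq2$ be an integer. If $0<R<C$ and $\RFB\geq(L-1)R$, then
$$E_L(R,\RFB,P)>0.$$
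In particular, $E_1(R,\RFB,P)=\infty$ whenever $0<R<C$ and $\RFB\geq R$.
\end{thm}
\begin{IEEEproof} See Appendix.
\end{IEEEproof}

As in \cite{mgw}, the message is first sent with a non-feedback code, and the receiver returns its tentative decision. In place of an alarm followed by a second codebook, we label the messages by integer vectors and send the amplified difference between the message and the decision. This difference is almost always zero, so the amplification can be very large. The correction step is a vector form of the one used by Gallager and Nakibo\u{g}lu \cite[Section IV]{gn}, who trace the idea to Zigangirov.

\section{$\RFB<R$: At Most Exponential Decay}
Define
$$\bar E(P)=P+\sqrt{P(1+P)}.$$
The following theorem contains Theorem 3 of \cite{mgw}.

\begin{thm}\label{thm:conv}
Every scheme with $E[\|X\|^2]\leq nP$ and $q=1-P_e-|\cU|/|\cM|>0$ satisfies
\begin{equation}\label{eq:finite}
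P_e\geq q\,e^{-n\bar E(P)/q}.
\end{equation}
Consequently, if $\RFB<R$, then\footnote{For $\RFB>0$ the equation defining $\tau_0$ also has a root below $1$. The proof in \cite{mgw} uses the larger root, but $\bar E(P)<E_{up}(\RFB)$ holds for both. Indeed, $\tau_0/2+\RFB=\tau_0-\frac12-\frac12\log\tau_0\geq\frac12\log2>\frac14$, while $\sqrt{P(1+P)}\leq P+\frac{1+P}{4}$ gives $\bar E(P)\leq\frac94P+\frac14$.}
\begin{equation}\label{eq:asymptotic}
E_1(R,\RFB,P)\leq\bar E(P)<2P+\tfrac12<E_{up}(\RFB).
\end{equation}
\end{thm}
\begin{IEEEproof} See Appendix.
\end{IEEEproof}

To see why the proof is short, fix a feedback sequence and two messages, and call them cheap and expensive according to their energies under that sequence. In \cite{mgw} one bounds the probability that the expensive message is mistaken for the cheap one. For this, the feedback sequence must be reasonably likely under the cheap message, and the noise must be controlled on an event whose probability may be of order $e^{-n\RFB}$. These requirements lead to the bins, the pruning and the Chernoff bound.

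We bound the probability of the opposite mistake, in which the cheap message is decoded as the expensive one. The role of the expensive message can now be played by the transmitted message, so the bound is an expectation under the actual operation of the scheme. This is the same law under which the power constraint is imposed, and second moments are enough to finish. The errors that we count all belong to a small set of messages. Nothing is lost by this, because they fall in disjoint decoding regions and their probabilities add.

\section{Summary and Discussion}
Theorems \ref{thm:ach} and \ref{thm:conv} recover the discontinuity found in \cite{mgw}: for $0<R<C$, the error exponent is at most $\bar E(P)$ throughout $\RFB<R$ and is infinite from $\RFB=R$ onward. The converse also covers the per channel use constraint $|\cU_i|\leq e^{\RFB}$, since that constraint implies $|\cU|\leq e^{n\RFB}$. We have not revisited the two further achievability results of \cite{mgw}, which concern that constraint and the gain in exponent when $\RFB<R$.

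The feedback limitation enters the converse only once, to count the messages that can have least energy. For this reason a gap between the two rates is not needed. If $|\cU|\leq(1-\epsilon)|\cM|$ for a fixed $\epsilon>0$, then either $P_e>\epsilon/2$ or $q\geq\epsilon/2$, and in both cases
$$P_e\geq\frac{\epsilon}{2}\,e^{-2n\bar E(P)/\epsilon}.$$
Thus super-exponential decay is already impossible when the total feedback is a single bit shorter than the message. We do not claim that $\bar E(P)$ is the exact exponent.

\section{Appendix}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
Fix $R'\in(R,C)$. We use the positivity of the non-feedback error exponent \cite{shannon}, \cite[Section 7.4]{gallager}: there is an $\eta>0$ such that, for all large $\ell$, some length-$\ell$ code has at least $e^{\ell R'}$ codewords, each with energy at most $\ell P$ and error probability at most $e^{-\ell\eta}$.

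Fix $0<\zeta<\frac12\min\{\eta,R\}$ and an integer $k>2R/\zeta$, and let $n$ be large. Put
$$M=\lceil e^{nR}\rceil,\qquad b=\lceil M^{1/k}\rceil,\qquad t_j=\exp^j(n\zeta),$$
and note that $b^2/t_1\to0$. Take as messages $M$ distinct points of $\{1,\dots,b\}^k$. We construct decisions $\hat m_1,\dots,\hat m_L$ with $\pr\{\hat m_j\neq m\}\leq t_j^{-2}$.

In the first $\ell=n-(L-1)k$ channel uses, send $m$ with the code above. Let $\hat m_1$ be the decoded message if it lies in a fixed set of $M-L+1$ messages, and a fixed member of that set otherwise. (This restriction only compensates for rounding $e^{nR}$ up.) Then
$$\pr\{\hat m_1\neq m\}\leq e^{-\ell\eta}+(L-1)/M\leq t_1^{-2}.$$

For $j=1,\dots,L-1$, the receiver feeds back $\hat m_j$, and the transmitter sends $5\sqrt{t_j}\,(m-\hat m_j)$ in the next $k$ channel uses. The expected energy of this round is at most
$$25t_j\cdot kb^2\cdot t_j^{-2}\leq 25kb^2/t_1\leq kP.$$
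The receiver divides the $k$ outputs by $5\sqrt{t_j}$, adds $\hat m_j$, and takes a nearest message as $\hat m_{j+1}$. This decision is correct if all $k$ noise samples are smaller than $\frac52\sqrt{t_j}$ in absolute value. Hence
$$\pr\{\hat m_{j+1}\neq m\}\leq2k\,e^{-25t_j/8}\leq e^{-2t_j}=t_{j+1}^{-2}.$$

The total expected energy is at most $nP$, and Bernoulli's inequality gives
$$|\cU|=(M-L+1)M^{L-2}\leq(M-1)^{L-1}\leq e^{n\RFB}.$$
With $\hat m=\hat m_L$ we have $-\log P_e\geq 2t_{L-1}$, and so $E_L(R,\RFB,P)\geq\zeta$.
\end{IEEEproof}

\medskip

\begin{IEEEproof}[Proof of Theorem \ref{thm:conv}]
For $k\in\cM$ and $u\in\cU$, let $x(k,u)\in\mathbb R^n$ be the input sequence with entries $f_i(k,u_1,\dots,u_{i-1})$. Let $u(y)$ be the feedback sequence generated by the output $y\in\mathbb R^n$, and let $D(k)=\{y:\phi(y)=k\}$. Thus $U=u(Y)$ and $X=x(m,U)$. By the chain rule, the density of $Y$ given $m=k$ is
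$$p_k(y)=(2\pi)^{-n/2}\exp\Big(-\tfrac12\|y-x(k,u(y))\|^2\Big).$$

For each $u\in\cU$, choose a message $c(u)$ that minimizes $\|x(k,u)\|$ over $k\in\cM$. The set $\cS=\{c(u):u\in\cU\}$ has at most $|\cU|$ elements, so the event
$$\cG=\{\hat m=m,\ m\notin\cS\}$$
has probability at least $q$. For $k\notin\cS$ we have $c(u(y))\neq k$ for every $y$. Therefore
\begin{align}
P_e&=\frac1{|\cM|}\sum_{k\in\cM}\int_{D(k)}\sum_{j\neq k}p_j(y)\,dy\nonumber\\
&\geq\frac1{|\cM|}\sum_{k\notin\cS}\int_{D(k)}p_{c(u(y))}(y)\,dy
=E\left[\mathbf 1_{\cG}\,\frac{p_{c(U)}(Y)}{p_m(Y)}\right].\label{eq:change}
\end{align}

Put $X'=x(c(U),U)$. Since $\|X'\|\leq\|X\|$,
\begin{equation}\label{eq:ratio}
\log\frac{p_m(Y)}{p_{c(U)}(Y)}=\langle X-X',Y\rangle+\frac{\|X'\|^2-\|X\|^2}{2}
\leq\langle X,Y\rangle+\|X\|\,\|Y\|=:Z.
\end{equation}
Each $N_i$ is independent of $X_i$, so $E[\langle X,Y\rangle]=E[\|X\|^2]\leq nP$ and $E[\|Y\|^2]\leq n(1+P)$. The Cauchy--Schwarz inequality now gives $Z\geq0$ and $E[Z]\leq n\bar E(P)$, whence $E[Z\mid\cG]\leq n\bar E(P)/q$. By \eqref{eq:change}, \eqref{eq:ratio} and Jensen's inequality,
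$$P_e\geq\pr\{\cG\}\,E[e^{-Z}\mid\cG]\geq q\,e^{-E[Z\mid\cG]}\geq q\,e^{-n\bar E(P)/q},$$
which is \eqref{eq:finite}.

Finally, let $\RFB<R$ and $0<\epsilon<\frac12$. For large $n$, every admissible scheme has $|\cU|/|\cM|\leq e^{-n(R-\RFB)}\leq\epsilon$, so either $P_e>\epsilon$ or \eqref{eq:finite} holds with $q\geq1-2\epsilon$. Thus $E_1(R,\RFB,P)\leq\bar E(P)/(1-2\epsilon)$, and we let $\epsilon\to0$. The other two inequalities in \eqref{eq:asymptotic} follow from $\sqrt{P(1+P)}<P+\frac12$ and $\tau_0\geq1$.
\end{IEEEproof}

\end{document}
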